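# A short proof of the CFT axioms for compactified imaginary Liouville theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou, Kupiainen and Rhodes constructed compactified imaginary Liouville theory. They proved that its correlation functions exist, are conformally covariant, satisfy Segal's gluing axioms, and reduce on the sphere to Dotsenko–Fateev integrals. We give a short proof of this theorem, deriving every assertion from one intrinsic Coulomb gas formula. The proof also enlarges the range of electric charges from $\alpha>Q$ to the sharp range $\alpha>-2/\beta$.

## 1. Introduction

Compactified imaginary Liouville theory is the path integral over maps $\phi:\Sigma\to\mathbb T_R=\mathbb R/2\pi R\mathbb Z$ with action
$$\int_\Sigma\Big(\frac1{4\pi}|d\phi|^2+\frac{iQ}{4\pi}K\phi+\mu e^{i\beta\phi}\Big).$$
Its construction and the verification of the CFT axioms are the main theorem of [GKR, Theorem 2.1]. Xiao and Xie [XX1] reorganised the construction and extended it to Neumann boundaries, and Yao [Y] extended it to Toda theories.

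These proofs, the only ones I know, follow one plan. The curvature term is defined with branch cuts, and different cuts are then compared. Vertex operators are inserted by an imaginary Cameron–Martin theorem, which needs $\alpha>Q$. The recent paper [XX2] works in the same framework.

**What is new.** We replace the three long parts of the proof.

1. **Curvature.** One application of Stokes' theorem removes the cuts (Lemma 1). This replaces the checks in [GKR] on generators of $\mathrm{Sp}(2\mathfrak g,\mathbb Z)$, the use of Aubin's theorem, the moves on defect graphs, and the additivity lemmas for gluing.
2. **Topological sectors.** One bijection between harmonic maps proves gluing for the free field (Lemma 3). It needs no homology bases, and it treats separating and non-separating curves together.
3. **Insertions.** We expand in $\mu$ before removing the cutoff on the vertex operators. The screening charges all have the same sign, so their interaction is bounded. Only a one-variable $L^1$ estimate remains (Proposition 5). This removes the imaginary Cameron–Martin theorem, the singular integral estimates for merging insertions, and the partial trace argument for self-gluing. It also gives the larger range of charges.

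We also prove the required facts on imaginary chaos directly (Lemma 4). No lemma of [GKR] is used. The classical results that we quote are listed in §2.3.

**Credit.** Formula (9) is an instance of the product of differential characters [CS]; compare [Fr]. Expansion in screening charges goes back to [DF], and [GKR] use it for the three-point function and the zero mode. The Gaussian computation in Lemma 3 and the doubling argument follow [GKRV, GKR]. Lemma 4 follows the scheme of [GP, JSW], an Onsager inequality followed by a nearest-neighbour integral. We prove the first with a trial function, in the spirit of [MS], and the second by Cauchy–Schwarz instead of graph enumeration.

## 2. The theorem

### 2.1 Definitions

Fix $\mu\in\mathbb C$ and $\beta,R>0$ with
$$s:=\frac{\beta^2}2<1,\qquad Q:=\frac\beta2-\frac2\beta,\qquad \beta R\in\mathbb Z,\qquad QR\in\mathbb Z.$$
These are the standing assumptions of [GKR], where the parameters are written $\beta^2=4p/q$ and $R=\frac k2\sqrt{pq}$.

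**Surfaces.** Let $(\Sigma,g)$ be a compact oriented Riemannian surface, either closed and connected or with boundary on every component. The metric is admissible: near each boundary circle we are given oriented coordinates $(t,\theta)$, with $\theta\in\mathbb R/2\pi\mathbb Z$, in which $g=dt^2+d\theta^2$ and the circle is $\{t=0\}$.

Distinct interior points $z_j$ carry nonzero tangent vectors $v_j$, electric charges $\alpha_j=e_j/R$ with $e_j\in\mathbb Z$, and magnetic charges $m_j\in\mathbb Z$.

Write $dy$ for area, $K$ for scalar curvature and $\Delta\ge0$ for the Laplacian. Let $G$ be the kernel of $2\pi\Delta^{-1}$, with Dirichlet conditions, or on mean-zero functions if $\Sigma$ is closed. Let $X$ be the Gaussian free field with covariance $G$. Put $Z_\Sigma=(\det\Delta)^{-1/2}$, or $Z_\Sigma=(\operatorname{area}\Sigma/\det'\Delta)^{1/2}$ if $\Sigma$ is closed.

**Fields.** Fix $0<\eta<1/2$.

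- A *vortex map* is a smooth map $b:\Sigma\setminus\{z_j\}\to\mathbb T_R$ such that $b-m_jR\arg\zeta$ is smooth at $z_j$, where $\zeta$ is a holomorphic coordinate centred there.
- A *field* is a sum $b+f$ with $f\in H^{-\eta}(\Sigma)$ real. Smooth real functions may be moved from one summand to the other.
- A *background* is a field $b_0+Pu$, where $b_0$ is a vortex map and $Pu$ is the harmonic extension of a real $u\in H^{-\eta}(\partial\Sigma)$. Its boundary value is $b_0|_{\partial\Sigma}+u$.

On each circle a boundary value has the form $\varphi=c+kR\theta+\varphi^*$, with $c\in\mathbb T_R$, $k\in\mathbb Z$ and $\varphi^*$ real of mean zero. Put $\langle u,u'\rangle=\frac1{2\pi}\int uu'\,d\theta$, summed over the circles, and $D=|\partial_\theta|$. Let $\mathbb P$ be the centred Gaussian law with covariance $(2D)^{-1}$. The Hilbert space of the theory is $L^2(\mu_0)$, where
$$\mu_0=dc\otimes(\text{counting measure in }k)\otimes\mathbb P(d\varphi^*).$$

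**The free measure.** For a vortex map with boundary value $\varphi$, put
$$S(b)=\frac1{4\pi}\lim_{\epsilon\to0}\Big(\int_{\Sigma\setminus\bigcup B(z_j,\epsilon)}|db|^2+2\pi R^2\sum_jm_j^2\log\epsilon\Big)-\frac12\langle\varphi^*,D\varphi^*\rangle.\tag1$$
Let $\Lambda$ be the Dirichlet-to-Neumann operator. By Green's formula, $S(b_0+Pu)-S(b_0)$ is the pairing of $u$ with a smooth function, plus $\frac12\langle u,(\Lambda-D)u\rangle$. Since $\Lambda-D$ is smoothing, $S$ extends by continuity to backgrounds.

Call two backgrounds equivalent if they differ by a smooth real function vanishing on $\partial\Sigma$. Choose a representative $b$ in each class with boundary value $\varphi$, and define
$$\int\Psi\,d\Gamma_{\Sigma,\varphi}=Z_\Sigma\sum_be^{-S(b)}\,\mathbb E\big[e^{-\frac1{2\pi}X(d^*db)}\Psi(b+X)\big].\tag2$$
Here $d^*db$ is smooth, because $\arg\zeta$ and $Pu$ are harmonic. If $\Sigma$ is closed, replace $b$ by $b+c$ and integrate over $c\in\mathbb T_R$. The sum is empty unless the magnetic charges and boundary windings balance.

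In [GKR] the representatives are primitives of $\nu+\sum k_l\omega_l$, plus a harmonic extension, where $\nu$ is a magnetic form and $(\omega_l)$ is a cohomology basis.

**The curvature term.** A *cut system* for a vortex map $b$ consists of finitely many smooth oriented loops and arcs $\gamma$, meeting in finitely many points, and a real lift $\tilde b$ of $b$ on their complement. Arcs end at marked points or on $\partial\Sigma$. Across each $\gamma$ the lift has a constant jump $\kappa_\gamma\in2\pi R\mathbb Z$ (right value minus left value).

The system is *aligned* if the velocity of each arc at each endpoint is a positive multiple of $v_j$ or of $\partial_t$. In that case, with $k_g$ the geodesic curvature, put
$$\mathcal K(b)=\frac1{4\pi}\int_\Sigma K\tilde b-\frac1{2\pi}\sum_\gamma\kappa_\gamma\int_\gamma k_g,\qquad \mathcal K(b+f)=\mathcal K(b)+\frac1{4\pi}\int_\Sigma Kf.\tag3$$
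In [GKR] this is applied to the cohomological part of $b$, cut along a symplectic homology basis, and to the magnetic part, cut along a defect graph. The two results are added.

**Observables.** An *observable* is a function $F$ on fields satisfying
$$F(\phi+f)=F(\phi)\,e^{i\int fJ}$$
for some complex $J\in H^\eta(\Sigma)$. We also require that $F(b+\sum k_lb_l)$ grow at most exponentially in the integers $k_l$, for any vortex map $b$ and finitely many smooth $b_l:\Sigma\to\mathbb T_R$. The displayed formula defines $F(\phi+f)$ for complex $f$ as well. Correlation functions correspond to $F=1$.

The test functionals of [GKR] also contain polynomials in finitely many linear statistics $Y_l$ of the field. They are linear combinations of $t$-derivatives of observables $Fe^{i\sum t_lY_l}$. All our bounds are locally uniform in complex $t$, so Cauchy's formula extends every statement below to them.

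**Amplitudes.** Let $L(y)=\min\big(r_0,d(y,\partial\Sigma\cup\{z_j\})\big)$, with $r_0$ smaller than the injectivity radius. For $\epsilon<L(y)$, let $\nu_{y,\epsilon}$ be normalised length on the geodesic circle of radius $\epsilon$ about $y$. Let $\phi_\epsilon(y)\in\mathbb T_R$ be the corresponding average of a local lift of $\phi$. Put
$$M(\phi)=\lim_{\epsilon\to0}\int_{L>\epsilon}\epsilon^{-s}e^{i\beta\phi_\epsilon(y)}\,dy,$$
a limit in probability. The omitted set has area $O(\epsilon)$ and $s<1$, so the convention used on it is immaterial. The amplitude is
$$\mathcal A_{\Sigma,g}(F,\varphi)=\lim_{x\to z}\lim_{\epsilon\to0}\int F(\phi)\prod_j\epsilon^{-\alpha_j^2/2}e^{i\alpha_j\phi_\epsilon(x_j)}\;e^{-iQ\mathcal K(\phi)-\mu M(\phi)}\,d\Gamma_{\Sigma,\varphi}.\tag4$$
Each $x_j$ tends to $z_j$ along a $C^1$ curve with final velocity $v_j$. For closed $\Sigma$ and $F=1$, this is the correlation function $\langle V_{(\boldsymbol\alpha,\mathbf m)}(\mathbf v)\rangle_{\Sigma,g}$.

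### 2.2 Statement

**Theorem.** *Assume $\alpha_j>-2/\beta$ for all $j$. This holds in particular if $\alpha_j>Q$.*

**(i) Existence.** *The limit (4) exists for every observable $F$ and every $\varphi$. It does not depend on the representatives or on the cuts, hence not on the cohomology basis or the defect graph. It is square integrable in $\varphi$ for the product of the measures $\mu_0$.*

**(ii) Covariance.** *The amplitude is unchanged when all data are transported by an orientation-preserving diffeomorphism. If $\rho$ is smooth and vanishes near $\partial\Sigma$, then*
$$\mathcal A_{\Sigma,e^\rho g}(F,\varphi)=\exp\Big(\frac{\mathbf c}{96\pi}\int(|d\rho|^2+2K\rho)-\sum_j\Delta_{\alpha_j,m_j}\rho(z_j)\Big)\,\mathcal A_{\Sigma,g}\big(F(\cdot-\tfrac{iQ}2\rho),\varphi\big),\tag5$$
*where*
$$\mathbf c=1-6Q^2=1-6\frac{(p-q)^2}{pq},\qquad \Delta_{\alpha,m}=\frac\alpha2\Big(\frac\alpha2-Q\Big)+\frac{m^2R^2}4.$$
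*Rotating the $v_j$ by angles $\theta_j$ multiplies the amplitude by $\exp\big(i\sum_j(\alpha_j-Q)Rm_j\theta_j\big)$.*

**(iii) Gluing.** *Let $\Sigma$ be connected. Let $\mathcal C=\{t=0\}$ be an interior circle, avoiding the $z_j$, near which $g=dt^2+d\theta^2$. Let $\Sigma'$ be $\Sigma$ cut along $\mathcal C$. For an observable $F$ on $\Sigma'$, viewed on $\Sigma$ by restriction of fields,*
$$\mathcal A_\Sigma(F,\varphi)=C_\Sigma\int\mathcal A_{\Sigma'}\big(F,(\varphi,\psi,\psi)\big)\,\mu_0(d\psi).\tag6$$
*Here $C_\Sigma=\sqrt2$ if $\Sigma$ is closed and $C_\Sigma=1/(\sqrt2\pi)$ otherwise. The integral converges absolutely for every $\varphi$.*

**(iv) Three-point function.** *On the sphere with metric $g_0=|dz|^2/\max(|z|,1)^4$, take $(z_1,z_2,z_3)=(0,1,\infty)$ and $\sum m_j=0$, with each $v_j$ pointing in the positive direction of the real line. The correlation function vanishes unless $\ell=(2Q-\sum\alpha_j)/\beta$ is a nonnegative integer. In that case it equals*
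$$(-1)^{e_1m_1+e_3m_2}Z_{g_0}\,2\pi R\,\frac{(-\mu)^\ell}{\ell!}\int_{\mathbb C^\ell}\prod_ay_a^{\Delta_1}\bar y_a^{\bar\Delta_1}(1-y_a)^{\Delta_2}(1-\bar y_a)^{\bar\Delta_2}\prod_{a<a'}|y_a-y_{a'}|^{\beta^2}\prod_ad^2y_a,\tag7$$
*where $\Delta_j=\frac\beta2(\alpha_j+Rm_j)$ and $\bar\Delta_j=\frac\beta2(\alpha_j-Rm_j)$.*

Amplitudes of product observables factor over components, so (6) covers both the gluing of two surfaces and self-gluing. By (5), the metric near any analytically parametrised simple curve can be brought to the form required in (iii). The Lipschitz metric $g_0$ is understood as a limit of smooth metrics.

**Comparison with the October 2023 text of [GKR].** That text needs two corrections, and two boundary conventions must be fixed.

- Its spin factor $e^{-iQRm\theta}$ is correct when electric and magnetic charges sit at distinct points. Merged operators acquire the further factor $e^{i\alpha Rm\theta}$, as also stated in [XX1, XX2].
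- Its three-point formula prints $\beta\alpha_j$ in place of $\beta\alpha_j/2$ in the exponents, and omits $Z_{g_0}$ and a sign. The determinant and such a sign also appear in [Y].
- We normalise primitives so that the field has boundary value exactly $\varphi$. Moving the boundary base point of [GKR] only shifts the variables $c$.
- We require arcs to meet the boundary in the direction $\partial_t$, so that they concatenate under gluing. By the proof of Lemma 1, the opposite direction multiplies $e^{-iQ\mathcal K}$ by the sign $e^{iQ\kappa_\gamma/2}$, which is $1$ when $QR$ is even.

### 2.3 Classical results used

**Green's function.** The function $G(x,y)+\log d(x,y)$ extends continuously to the interior diagonal, with value $W(y)$. Consequently $\mathbb EX_\epsilon(y)^2+\log\epsilon\to W(y)$. The kernel $G$ is bounded below, and $G\ge0$ if $\partial\Sigma\ne\emptyset$.

The operator $\Lambda-D$ is smoothing. Indeed, in a collar $Pu-\sum u_ne^{-|nt|+in\theta}$ is harmonic and vanishes at $t=0$, so it is smooth by reflection.

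**Polyakov's formula** [OPS]. If $\rho$ vanishes near $\partial\Sigma$, replacing $g$ by $e^\rho g$ multiplies $Z_\Sigma$ by $\exp\big(\frac1{96\pi}\int(|d\rho|^2+2K\rho)\big)$.

For the next two results take $\mathcal C$ as in (iii). For a real $u$ on $\mathcal C$, let $Pu$ be harmonic on $\Sigma'$, equal to $u$ on both copies of $\mathcal C$, and zero on $\partial\Sigma$. Define $N$ by $\langle u,Nu\rangle=\frac1{2\pi}\|dPu\|^2$. Put $N_0=2D+\Pi_0$, where $\Pi_0$ projects onto constants. **If $\Sigma$ is closed, $u$ is always taken of mean zero.** Then $N>0$, and $N-N_0$ is smoothing.

**Markov property** [Sh]. Let $u$ be centred Gaussian with covariance $N^{-1}$, and let $X'$ be an independent free field on $\Sigma'$. Then $Pu+X'$ has the law of $X$, modulo constants if $\Sigma$ is closed. We also use the usual real Cameron–Martin formula.

**The Burghelea–Friedlander–Kappeler formula** ([BFK]; for this form and the constants see [GKRV, §5]). In terms of a Fredholm determinant,
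$$Z_\Sigma=Z_{\Sigma'}\det(N_0^{-1}N)^{-1/2}\times\begin{cases}\sqrt2&\text{if }\partial\Sigma=\emptyset,\\ \pi^{-1/2}&\text{otherwise.}\end{cases}\tag8$$

## 3. The curvature term without cuts

Choose a smooth vector field $V$ with $V(z_j)=v_j$ and $V=\partial_t$ near $\partial\Sigma$. Generically its zeros $p_a$ are nondegenerate; let $n_a$ be their indices. Put $e=V/|V|$, let $e^\perp$ be its rotation by $\pi/2$, and let $A=g(\nabla e,e^\perp)$ be the connection form.

Off the zeros, $dA=-\frac12K\,dy$. Near $\partial\Sigma$, $A=0$. Near $p_a$, $|A|=O(1/d(\cdot,p_a))$, and the integral of $A$ over a shrinking circle tends to $2\pi n_a$.

**Lemma 1.** *The quantity*
$$\mathcal K(b)=\sum_an_a\,b(p_a)+\frac1{2\pi}\int_\Sigma db\wedge A\ \in\mathbb T_R\tag9$$
*does not depend on $V$. It is additive in $b$ and agrees with (3) for every aligned cut system. Thus $\mathcal K$ is a well-defined function on fields. Moreover:*

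*(a) It is unchanged by cutting along a circle $\mathcal C$ as in (iii).*

*(b) Replacing $g$ by $e^\rho g$, with $\rho$ as in (ii), adds $\frac1{4\pi}\int db\wedge *d\rho$.*

*(c) Rotating the $v_j$ by angles $\theta_j$ adds $R\sum m_j\theta_j$.*

*Proof.* Take any cut system avoiding the $p_a$, aligned or not. Apply Stokes' theorem to $\tilde bA$ on the complement of the cuts and of small discs around the $p_a$ and $z_j$. The discs around the $z_j$ contribute nothing in the limit, because $\tilde bA$ is bounded there. We obtain
$$\sum_an_a\tilde b(p_a)+\frac1{2\pi}\int db\wedge A=\frac1{4\pi}\int K\tilde b-\frac1{2\pi}\sum_\gamma\kappa_\gamma\int_\gamma A.\tag{10}$$

Let $\vartheta$ be the angle from $V$ to $\dot\gamma$. Then $\int_\gamma A=\int_\gamma k_g-\int_\gamma d\vartheta$. Modulo $2\pi$, the last integral vanishes for a loop. For an arc it depends only on the endpoints, where $V$ is prescribed. Since $\kappa_\gamma\in2\pi R\mathbb Z$, the right side of (10) is independent of $V$ modulo $2\pi R$.

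Given two vector fields, a generic level set of $b$ is a cut system avoiding the zeros of both. (Apply Sard's theorem, using polar coordinates at each $z_j$.) Hence (9) is independent of $V$.

Given an aligned system, choose $V$ with no zeros on it. Then every $\int_\gamma d\vartheta$ lies in $2\pi\mathbb Z$, so (10) gives the first formula in (3). Additivity is clear from (9). The second formula in (3), for smooth $f$, then follows from (10) applied to $f$ with no cuts.

For (a), choose $V=\partial_t$ near $\mathcal C$. For (b), keep $V$; the connection form becomes $A+\frac12*d\rho$. For (c), rotate $V$ by a smooth real function $\omega$ that equals $\theta_j$ near $z_j$ and vanishes near $\partial\Sigma$. Then $A$ becomes $A+d\omega$, and Stokes' theorem gives $\int db\wedge d\omega=2\pi R\sum m_j\theta_j$. ∎

Since $A$ and $K$ vanish near $\partial\Sigma$, the lemma holds for backgrounds too.

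## 4. The free measure

Let $H=H_{\Sigma,\varphi}$ be the set of backgrounds $h$ with boundary value $\varphi$ that are harmonic, meaning $d^*dh=0$. If $\partial\Sigma\neq\emptyset$, let $\lambda$ be counting measure on $H$. If $\Sigma$ is closed, $H$ is a union of circles $\{h+c\}$, and $\lambda$ is $dc$ on each.

For $h\in H$ and continuous, piecewise smooth $f$ vanishing on $\partial\Sigma$, Green's formula gives
$$\int dh\wedge *df=0.\tag{11}$$
The marked points contribute nothing, because $*d\arg\zeta$ vanishes along the circles $|\zeta|=\text{const}$. For rough $\varphi$, (11) is understood by continuity.

**Lemma 2.** *For every choice of representatives in (2),*
$$\int\Psi\,d\Gamma_{\Sigma,\varphi}=Z_\Sigma\int_He^{-S(h)}\,\mathbb E\Psi(h+X)\,\lambda(dh).\tag{12}$$
*Every observable is integrable for $\Gamma_{\Sigma,\varphi}$.*

*Proof.* Put $f=\Delta^{-1}d^*db$. Then $h=b-f$ is the harmonic element in the class of $b$. It is unique, up to a constant if $\Sigma$ is closed. By (11), $S(b)=S(h)+\frac1{4\pi}\|df\|^2$. The Cameron–Martin formula gives
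$$\mathbb E\big[e^{-\frac1{2\pi}X(\Delta f)}\Psi(b+X)\big]=e^{\frac1{4\pi}\|df\|^2}\,\mathbb E\Psi(h+X).$$
This proves (12).

Two backgrounds with the same boundary value differ by a smooth map $(\Sigma,\partial\Sigma)\to(\mathbb T_R,0)$. Their classes are therefore indexed by the lattice $H^1(\Sigma,\partial\Sigma;\mathbb Z)$. So if $H$ is nonempty, its elements are $h_0+\sum k_lh_l$ (plus $c$ in the closed case), with the $dh_l$ linearly independent. The action $S$ is a quadratic polynomial in $k$ with positive definite leading part, while $F$ grows at most exponentially. Finally, $\mathbb E|F(h+X)|=|F(h)|\,\mathbb E|e^{iX(J)}|$. Integrability follows. ∎

**Lemma 3.** *In the setting of (iii), for measurable $\Psi\ge0$,*
$$\int\Psi(\phi|_{\Sigma'})\,d\Gamma_{\Sigma,\varphi}=C_\Sigma\int\mu_0(d\psi)\int\Psi\,d\Gamma_{\Sigma',(\varphi,\psi,\psi)}.$$

*Proof. Step 1: a bijection.* For $h\in H_{\Sigma,\varphi}$ and real $u\in H^{-\eta}(\mathcal C)$, put
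$$\psi=h|_{\mathcal C}+u,\qquad h'=h+Pu.$$
We claim that this is a bijection onto the pairs $(\psi,h')$ with $h'\in H_{\Sigma',(\varphi,\psi,\psi)}$.

Suppose two pairs $(h,u)$ have the same image. The difference $w$ of the two $u$'s is smooth, and $dPw$ has no jump across $\mathcal C$. So $Nw=0$, whence $w=0$ and the pairs agree.

Conversely, let $(\psi,h')$ be given. The map $h'-P\psi^*$ is continuous across $\mathcal C$ and smooth on each side. Smooth it near $\mathcal C$ and take the harmonic element $h$ of the resulting class. Then $h'-P\psi^*=h+f$, where $f$ is real, continuous, harmonic off $\mathcal C$ and zero on $\partial\Sigma$. Hence $h'=h+Pu$ with $u=\psi^*+f|_{\mathcal C}$. In the closed case, move the mean of $u$ into $h$.

Write $u=u_0+u^*$ and $\xi=(h|_{\mathcal C})^*$. The function $\xi$ is smooth, and $\psi^*=u^*+\xi$. For fixed $\psi^*$, the remaining variables $(h,u_0)$ range over countably many lines; in the closed case $u_0$ is absent and $h$ ranges over countably many circles. On each line or circle, the winding of $\psi$ is constant and its zero mode is a translate of the coordinate. So the bijection carries $\lambda(dh)\,du_0$ to $\sum_k\int dc\sum_{h'}$.

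*Step 2: the Gaussian integral.* By (1) and (11), for smooth data,
$$\begin{aligned}S_{\Sigma'}(h+Pu)&=S_\Sigma(h)+\tfrac12\langle u,Nu\rangle-\langle\psi^*,D\psi^*\rangle\\&=S_\Sigma(h)+\tfrac12\langle u,(N-2D)u\rangle-2\langle u,D\xi\rangle-\langle\xi,D\xi\rangle.\end{aligned}$$
The last expression remains valid for all data, by continuity. The Cameron–Martin formula reads
$$\mathbb P(d\psi^*)=e^{-2\langle u,D\xi\rangle-\langle\xi,D\xi\rangle}\,\mathbb P(du^*).$$
The terms in $\xi$ cancel, and the double integral in the lemma becomes
$$Z_{\Sigma'}\int_H\lambda(dh)\,e^{-S_\Sigma(h)}\int\mathbb E\Psi(h+Pu+X')\;e^{-\frac12\langle u,(N-2D)u\rangle}\,du_0\,\mathbb P(du^*).$$

Diagonalise the trace class operator $N_0^{-1/2}(N-N_0)N_0^{-1/2}$. This shows that the measure in $u$ is the centred Gaussian law of covariance $N^{-1}$, multiplied by $\sqrt{2\pi}\det(N_0^{-1}N)^{-1/2}$. The factor $\sqrt{2\pi}$ comes from $du_0$ and is absent in the closed case.

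The Markov property now replaces $Pu+X'$ by $X$. In the closed case the additive constant is absorbed by the integral over $c$. Formulas (8) and (12) give the result, with the stated $C_\Sigma$. ∎

## 5. The potential

**Lemma 4.** *Let $w=\prod_jd(\cdot,z_j)^{s_j}$ with $s_j>s-2$. Let $f_\epsilon$ be complex functions with $|f_\epsilon|\le w$ and $f_\epsilon\to f$ almost everywhere. Then*
$$M_\epsilon=\int_{L>\epsilon}f_\epsilon\,\epsilon^{-s}e^{i\beta X_\epsilon}\,dy$$
*converges in every $L^p$, $p<\infty$, to a limit $M[f]$. For every $t$, $\mathbb Ee^{t|M[f]|}$ is bounded independently of $f$.*

*If $\tau$ is a complex linear combination of circle measures and an $L^2$ function, then*
$$\mathbb E\big[e^{iX(\tau)}M[f]^n\big]=e^{-\frac12\tau(G\tau)}\int_{\Sigma^n}\prod_a\big(fe^{-\beta G\tau-sW}\big)(y_a)\prod_{a<a'}e^{-\beta^2G(y_a,y_{a'})}\,dy.\tag{13}$$

The theorem needs only $w=1$. The weights are used in §8.

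*Proof. Step 1: an Onsager inequality.* Take distinct points $y_1,\dots,y_n$ with $L(y_a)>\epsilon$, and signs $q_a=\pm1$. Put
$$r_a=\tfrac12\min\big(L(y_a),\ \min_{a'\ne a}d(y_a,y_{a'})\big).$$
We claim that
$$\epsilon^{-ns}\,\mathbb Ee^{i\beta\sum q_aX_\epsilon(y_a)}\le C^n\prod_ar_a^{-s}.\tag{14}$$

Let $\nu=\sum q_a\nu_{y_a,\epsilon}$. Let $\Phi$ be Lipschitz and zero on $\partial\Sigma$, or of mean zero if $\Sigma$ is closed. Expanding $\|d(G\nu-\Phi)\|^2\ge0$ gives
$$\operatorname{Var}X(\nu)\ge2\nu(\Phi)-\tfrac1{2\pi}\|d\Phi\|^2.$$
Take $\Phi=\sum q_a\Phi_a$, where
$$\Phi_a=\log^+\frac{r_a}{\max(\epsilon,d(\cdot,y_a))},\qquad T_a=\log^+\frac{r_a}\epsilon.$$
The $\Phi_a$ are supported in the disjoint balls $B(y_a,r_a)$. Each equals $T_a$ on its own circle and vanishes on the other circles. In polar coordinates, $\|d\Phi_a\|^2\le2\pi T_a+C$.

If $\Sigma$ is closed, subtract the mean of $\Phi$. It is $O(\sum r_a^2)=O(1)$, so $\nu(\Phi)$ changes by $O(n)$. In both cases $\operatorname{Var}X(\nu)\ge\sum T_a-Cn$. The expectation in (14) equals $e^{-s\operatorname{Var}X(\nu)}$, so (14) follows.

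*Step 2: integration.* The measure $\omega=wL^{-s}dy$ is finite. Put $\varrho(y,y')=\min(1,d(y,y')/L(y))$. Uniformly in $y'$,
$$\omega\{y:\varrho(y,y')<t\}\le Ct^2.$$
Indeed, for $t\le1/4$ this set lies in $B(y',2tL(y'))$, and the density of $\omega$ varies by a bounded factor on $B(y',L(y')/2)$. Hence, for any set $Y$ of at most $n$ points,
$$\int\max_{y'\in Y}\varrho(y,y')^{-2s}\,\omega(dy)\le C+C\int_0^1\min(1,nt^2)\,t^{-2s-1}dt\le Cn^s.\tag{15}$$

Let $\varrho_a^-$ and $\varrho_a^+$ be the minima of $\varrho(y_a,y_{a'})$ over $a'<a$ and over $a'>a$, with empty minima equal to $1$. Then $2r_a\ge L(y_a)\varrho_a^-\varrho_a^+$. By Cauchy–Schwarz and the symmetry that reverses the order of the points,
$$\int_{\Sigma^n}\prod_aw(y_a)r_a^{-s}\,dy\le2^n\int\prod_a(\varrho_a^-)^{-2s}\,d\omega^{\otimes n}\le(Cn^s)^n.\tag{16}$$
For the last inequality, integrate $y_n,y_{n-1},\dots,y_1$ in turn using (15).

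*Step 3: conclusion.* By (14) and (16), $\mathbb E|M_\epsilon|^n\le(Cn^s)^n$ for even $n$. Since $s<1$, $\mathbb E\cosh(t|M_\epsilon|)$ is bounded uniformly in $\epsilon$ and $f_\epsilon$, for every $t$.

For convergence we may assume $f_\epsilon\ge0$, by linearity. Then $\mathbb E[M_\epsilon\overline{M_{\epsilon'}}]$ is the integral over $\Sigma^2$ of a nonnegative kernel, which converges almost everywhere as $\epsilon,\epsilon'\to0$. Let $I$ be the integral of its limit. By (14), (16) and dominated convergence, $\mathbb E|M_\epsilon|^2\to I<\infty$. By Fatou's lemma, $\liminf\mathbb E[M_\epsilon\overline{M_{\epsilon'}}]\ge I$. So $M_\epsilon$ is Cauchy in $L^2$. The uniform moment bounds give convergence in every $L^p$, and the exponential moments of the limit.

Finally, $G\tau$ is continuous. Compute $\mathbb E[e^{iX(\tau)}M_\epsilon^n]$ with the Gaussian characteristic function. Dominated convergence, using (14) and (16), gives (13). ∎

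Taking $f_\epsilon=e^{i\beta h_\epsilon}$ shows that $M(h+X)$ exists and equals $M[e^{i\beta h}]$. Letting $\epsilon\to0$ in (14) with $n=1$ shows that, near the boundary,
$$e^{-sW}\le C\,d(\cdot,\partial\Sigma)^{-s}.\tag{17}$$

## 6. The Coulomb gas formula

Let $\sigma=\sum q_l\delta_{x_l}+\sigma_0$, with distinct interior points $x_l$ and $\sigma_0\in L^2$. Its renormalised energy is
$$\mathcal G(\sigma)=\sum_lq_l^2W(x_l)+\sum_{l\ne l'}q_lq_{l'}G(x_l,x_{l'})+2\sum_lq_l\,G\sigma_0(x_l)+\int\sigma_0\,G\sigma_0.$$
Let $h(v_j)$ be the limit of $h(x_j)$ along the curve used in (4). It exists by the local form of $h$, and it depends only on $v_j$. For $y\in\Sigma^n$ put
$$\tau_0=J-\frac Q{4\pi}K,\qquad\sigma_y=\sum_j\alpha_j\delta_{z_j}+\beta\sum_a\delta_{y_a}+\tau_0,$$
$$B_\Sigma(y)=Z_\Sigma\,e^{-\frac12\mathcal G(\sigma_y)}\int_He^{-S(h)}F(h)\,e^{i\sum_j\alpha_jh(v_j)+i\beta\sum_ah(y_a)-iQ\mathcal K(h)}\,\lambda(dh).\tag{18}$$

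**Proposition 5.** *If all $\alpha_j>-2/\beta$, the limit (4) exists and*
$$\mathcal A_\Sigma(F,\varphi)=\sum_{n\ge0}\frac{(-\mu)^n}{n!}\int_{\Sigma^n}B_\Sigma(y)\,dy.\tag{19}$$
*If $\Sigma$ is closed, $B_\Sigma(y)=0$ unless $\sigma_y$ has total mass zero, so at most one $n$ contributes. In all cases, with $C$ independent of $n$ and $\varphi$,*
$$\int_{\Sigma^n}|B_\Sigma(y)|\,dy\le C^{n+1}\int|F|\,d\Gamma_{\Sigma,\varphi}.\tag{20}$$

*Proof.* Fix $x$ and $\epsilon$, and put $\tau=\sum\alpha_j\nu_{x_j,\epsilon}+\tau_0$. At $\phi=h+X$, the integrand of (4) is
$$F(h)\,e^{i\sum\alpha_jh_\epsilon(x_j)-iQ\mathcal K(h)}\prod_j\epsilon^{-\alpha_j^2/2}\;e^{iX(\tau)}\,e^{-\mu M[e^{i\beta h}]}.$$
By Lemmas 2 and 4 we may expand in $\mu$ and integrate term by term, using (12) and (13).

If $\Sigma$ is closed, the shift $h\mapsto h+c$ preserves $\lambda$ and multiplies the $n$th integrand by $e^{ic\sigma_y(\Sigma)}$. So only the term with $\sigma_y(\Sigma)=0$ survives.

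Apart from $Z_\Sigma e^{-S(h)}F(h)$ and phases that converge pointwise, the $n$th term has three factors.

1. The prefactor $\prod_j\epsilon^{-\alpha_j^2/2}e^{-\frac12\tau(G\tau)}$ does not depend on $n$, $h$ or $y$. As $\epsilon\to0$ and then $x\to z$, it tends to $\exp\big(-\frac12\mathcal G(\sum\alpha_j\delta_{z_j}+\tau_0)\big)$.

2. The interaction $\prod_{a<a'}e^{-\beta^2G(y_a,y_{a'})}$ is at most $1$ if $\partial\Sigma\ne\emptyset$. If $\Sigma$ is closed it is bounded, because $n$ is fixed.

3. The remaining factor is $\prod_aw_{x,\epsilon}(y_a)$, where $w_{x,\epsilon}=e^{-\beta G\tau-sW}$. Since $G\nu_{x_j,\epsilon}=-\log\max(\epsilon,d(\cdot,x_j))+O(1)$,
$$|w_{x,\epsilon}|\le Ce^{-sW}\prod_j\max(\epsilon,d(\cdot,x_j))^{\beta\alpha_j}.$$

We have (17), $s<1$ and $\beta\alpha_j>-2$. So for some $p>1$, the functions $w_{x,\epsilon}$ are bounded in $L^p(\Sigma)$, uniformly for small $\epsilon$ and for $x$ near $z$. They converge almost everywhere in each of the two limits, and therefore in $L^1$.

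Thus each term converges to the corresponding term of (19), and it obeys the bound (20) uniformly in $x$ and $\epsilon$. The series converges by dominated convergence. ∎

## 7. Proof of the theorem

**(i)** Existence is Proposition 5. By Lemma 1, formulas (18) and (19) involve neither representatives nor cuts.

For square integrability, assume $\Sigma$ connected. Form its mirror image by reversing the orientation and the signs of $t$ and of the $m_j$. The mirror has the same fields and the same free measures. Glue it to $\Sigma$ along all boundary circles, one at a time, to obtain the closed double $\widehat\Sigma$. By (20) and Lemma 3,
$$\int|\mathcal A_\Sigma(F,\varphi)|^2\,d\mu_0^\otimes\le C\int\Big(\int|F|\,d\Gamma_{\Sigma,\varphi}\Big)^2d\mu_0^\otimes=C'\int|F|\otimes|F|\,d\Gamma_{\widehat\Sigma}.$$
This is finite by Lemma 2, since $|F|\otimes|F|$ is an observable.

**(ii)** Every ingredient of (18) is intrinsic, which gives diffeomorphism invariance.

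Rotating $v_j$ by $\theta_j$ adds $Rm_j\theta_j$ to $h(v_j)$. By Lemma 1(c), it adds the same amount to $\mathcal K(h)$. This gives the spin.

Now replace $g$ by $e^\rho g$. The set $H$, the measure $\lambda$ and the measure $J\,dy$ do not change. Neither does $\mathcal K(h)$, by Lemma 1(b) and (11). The change of radii in (1) adds $\frac{R^2}4\sum m_j^2\rho(z_j)$ to $S(h)$.

If $\partial\Sigma\ne\emptyset$, then $G$ is unchanged. If $\Sigma$ is closed, $G$ changes by a kernel of the form $a(x)+a(y)$. Such a change does not affect the energy of a distribution of mass zero, so we may keep $G$ in both cases. Then $W$ becomes $W+\rho/2$, and $\sigma_y$ becomes $\sigma_y-\frac Q{4\pi}\Delta\rho$.

We have $G\Delta\rho=2\pi\rho$, up to an irrelevant constant in the closed case. Therefore $-\frac12\mathcal G(\sigma_y)$ increases by
$$-\sum_j\Delta_{\alpha_j,0}\,\rho(z_j)-\Delta_{\beta,0}\sum_a\rho(y_a)+\frac Q2\int\rho J-\frac{6Q^2}{96\pi}\int(|d\rho|^2+2K\rho).$$
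Since $\Delta_{\beta,0}=1$, the second term cancels the change of the area elements $dy_a$. The third term replaces $F$ by $F(\cdot-\frac{iQ}2\rho)$. Polyakov's formula turns $-6Q^2$ into $1-6Q^2$. This proves (5).

**(iii)** Fix distinct points $y_a$ off $\mathcal C$, the boundary and the marked points. Put
$$\Psi=F\,e^{-iQ\mathcal K}\prod_j\epsilon^{-\alpha_j^2/2}e^{i\alpha_j\phi_\epsilon(x_j)}\prod_a\epsilon^{-s}e^{i\beta\phi_\epsilon(y_a)}.$$
For small $\epsilon$ and $x$ near $z$, this is the same functional on $\Sigma$ and on $\Sigma'$, by Lemma 1(a). It is bounded by a multiple of $|F|$, so Lemma 3 applies to it.

On either surface, (12) and the Gaussian characteristic function show that $\int\Psi\,d\Gamma\to B(y)$ as $\epsilon\to0$ and then $x\to z$. They also give $|\int\Psi\,d\Gamma|\le C(y)\int|F|\,d\Gamma$, uniformly in $x$, $\epsilon$ and the boundary values. By Lemmas 2 and 3,
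$$\int\mu_0(d\psi)\int|F|\,d\Gamma_{\Sigma',(\varphi,\psi,\psi)}<\infty.\tag{21}$$
Dominated convergence therefore gives
$$B_\Sigma(y)=C_\Sigma\int B_{\Sigma'}(y)\,\mu_0(d\psi).$$
Integrate over $y$ and sum over $n$ as in (19). Fubini's theorem applies, by (20) on $\Sigma'$ and (21). This proves (6), with absolute convergence.

**(iv)** With $z=e^{t+i\theta}$ we have $g_0=e^{-2|t|}(dt^2+d\theta^2)$. Replace $|t|$ by a smooth convex function equal to $|t|$ outside an interval that shrinks to $0$. By Polyakov's formula, $Z_g$ converges; its limit is $Z_{g_0}$. By Gauss–Bonnet, $\sigma_y$ has mass zero exactly when $n=\ell$.

*The energy.* Put $|z|_+=\max(|z|,1)$. For distributions of mass zero we may replace $G$ by
$$G_0(z,z')=\log\frac{|z|_+|z'|_+}{|z-z'|},$$
since the difference has the form $a(z)+a(z')$. With this kernel, $W\to0$ uniformly. The curvature measure is positive, rotation invariant and of mass $8\pi$, and it concentrates on $|z|=1$. The average of $G_0(z,\cdot)$ over $|z'|=r$ is at most $|\log r|$ in absolute value. So the terms of $\mathcal G$ involving $K$ tend to zero uniformly.

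The kernel $G_0$ vanishes between any two of the points $0,1,\infty$. Hence $e^{-\frac12\mathcal G(\sigma_y)}dy$ equals, up to a factor tending uniformly to $1$,
$$\prod_a|y_a|^{\beta\alpha_1}|1-y_a|^{\beta\alpha_2}\prod_{a<a'}|y_a-y_{a'}|^{\beta^2}\prod_ad^2y_a.$$
No power of $|y_a|_+$ remains, because its exponent is $-\beta\sum\alpha_j-\beta^2(\ell-1)-4=0$.

*The phases.* The harmonic maps are
$$h=c+Rm_1\operatorname{Arg}(-z)+Rm_2\operatorname{Arg}(1-z),$$
with principal arguments. We have $|dh|=|dU|$ for $U=R\sum m_jG_0(\cdot,z_j)$. Green's formula then gives $S(h)=\frac{R^2}2\mathcal G(\sum m_j\delta_{z_j})$, which tends to $0$.

The arcs $[0,1]$ and $[1,\infty]$ are geodesics and form an aligned cut system. The lift $h-c$ is odd under complex conjugation. So (3) gives $\mathcal K(h)=2c$. Moreover,
$$h(v_1)=c,\qquad h(v_2)=c+\pi Rm_1,\qquad h(v_3)=c+\pi R(m_1+m_2),$$
$$e^{i\beta h(y)}=e^{i\beta c}\Big(\frac{-y}{|y|}\Big)^{\beta Rm_1}\Big(\frac{1-y}{|1-y|}\Big)^{\beta Rm_2}.$$
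The integral over $c$ gives $2\pi R$. The accumulated sign is $-1$ to the power
$$e_2m_1+e_3(m_1+m_2)+\ell\beta Rm_1.$$
Since $\ell\beta R=2QR-\sum e_j$, this power is congruent to $e_1m_1+e_3m_2$ modulo $2$. This proves (7), and with it the theorem. ∎

## 8. Two complements

**The range of charges is sharp.** Take the sphere, $F=1$, $\mu\neq0$, all $m_j=0$, and $(2Q-\sum\alpha_j)/\beta$ a positive integer. Apart from its coefficient $(-\mu)^n/n!$, the surviving term in the proof of Proposition 5 has a positive integrand. If $\beta\alpha_1\le-2$, the pointwise limit of this integrand is not integrable. By Fatou's lemma, (4) diverges. The new range is always strictly larger than $\alpha>Q$, since it contains the lattice point $\alpha=Q$.

**Larger classes of observables.** For closed $\Sigma$ and $\alpha_j>Q$, [GKR] also extend the path integral to an $L^p$ closure of the test functionals. This follows as well. Put $U=\sum\alpha_jG(\cdot,z_j)$. Since $\beta\alpha_j>\beta Q=s-2$, Lemma 4 applies to $e^{i\beta h-\beta U}$. We have
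$$\mathcal A_\Sigma(F)=Z_\Sigma e^{-\frac12\mathcal G(\sum\alpha_j\delta_{z_j})}\int_He^{-S(h)+i\sum\alpha_jh(v_j)}\,\mathbb E\Big[(Fe^{-iQ\mathcal K})(h+X+iU)\,e^{-\mu M[e^{i\beta h-\beta U}]}\Big]\lambda(dh),$$
because expanding the right side with (13) gives (19). For $p>1$, Hölder's inequality and Lemma 4 then give
$$|\mathcal A_\Sigma(F)|\le C_p\sup_{h\in H}\Big(\int_{\mathbb T_R}\mathbb E|F(h+c+X+iU)|^p\,dc\Big)^{1/p}.$$
The right side is a multiple of the seminorm used in [GKR], so $\mathcal A_\Sigma$ extends to the closure.

## References

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Meyer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992), 34–65.

[CS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167 (1985), 50–80.

[DF] V. Dotsenko, V. Fateev, *Conformal algebra and multipoint correlation functions in 2D statistical models*, Nucl. Phys. B 240 (1984), 312–348.

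[Fr] D. Freed, *Dirac charge quantization and generalized differential cohomology*, arXiv:hep-th/0011220.

[GKR] C. Guillarmou, A. Kupiainen, R. Rhodes, *Compactified imaginary Liouville theory*, Commun. Amer. Math. Soc. 5 (2025), 571–694; arXiv:2310.18226. Numbering and comparisons refer to the October 2023 text.

[GKRV] C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, *Segal's axioms and bootstrap for Liouville theory*, arXiv:2112.14859.

[GP] J. Gunson, L. S. Panta, *Two-dimensional neutral Coulomb gas*, Comm. Math. Phys. 52 (1977), 295–304.

[JSW] J. Junnila, E. Saksman, C. Webb, *Imaginary multiplicative chaos: moments, regularity and connections to the Ising model*, Ann. Appl. Probab. 30 (2020), 2099–2164.

[MS] O. McBryan, T. Spencer, *On the decay of correlations in SO(n)-symmetric ferromagnets*, Comm. Math. Phys. 53 (1977), 299–302.

[OPS] B. Osgood, R. Phillips, P. Sarnak, *Extremals of determinants of Laplacians*, J. Funct. Anal. 80 (1988), 148–211.

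[Sh] S. Sheffield, *Gaussian free fields for mathematicians*, Probab. Theory Related Fields 139 (2007), 521–541.

[XX1] Y. Xiao, Y. Xie, *Boundary compactified imaginary Liouville theory*, arXiv:2511.11269.

[XX2] Y. Xiao, Y. Xie, *Segal's semigroup, Virasoro structure, and Ward identities in compactified imaginary Liouville theory*, arXiv:2610.22170.

[Y] Y.-A. Yao, *Compactified imaginary Toda theory*, arXiv:2605.25494.
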